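\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pb}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{expl}{Example}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\Diff}{\mathrm{Diff}^{\infty}(M)}
\newcommand{\Dq}{\mathcal{D}^{q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\DeclareMathOperator{\dive}{div}
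\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Smoothness of right-invariant Sobolev metrics]{Necessary and sufficient conditions for the smoothness of right-invariant Sobolev metrics on diffeomorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58D05, 35S05, 35Q35}
\keywords{Euler equation, diffeomorphism group, Sobolev metrics of fractional order, pseudodifferential operators}

\begin{abstract}
We determine all linear operators on a closed $d$-dimensional manifold whose conjugate by a diffeomorphism of class $H^{q}$, $q>1+d/2$, depends smoothly on that diffeomorphism. Between $H^{\alpha}$ and $H^{\beta}$, with $1-q\le\alpha,\beta\le q$, they are exactly the pseudodifferential operators of order $\alpha-\beta$. We deduce that a right-invariant metric extends smoothly to the $H^{q}$ diffeomorphisms if and only if it is given by a pseudodifferential operator of order at most $2q$, and that the $H^{s}$ metric and its spray both extend smoothly if and only if $1/2\le s\le q$. We also prove local well-posedness in the smooth category for all $s\ge0$, and we find all $s$ for which short geodesics are globally minimising. On the circle the condition is $s>1/2$. These results answer questions of Escher and Kolev.
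\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Arnold~\cite{Arn66} interpreted the motion of an ideal fluid as a geodesic of a right-invariant metric on a group of diffeomorphisms. Ebin and Marsden~\cite{EM70} turned this picture into a method for proving well-posedness. One extends the metric and its spray to the Hilbert manifold $\Dq$ of diffeomorphisms of class $H^{q}$, where the geodesic equation becomes an ODE. For a metric given by an inner product $\int Au\cdot w$ on the vector fields of a closed $d$-dimensional manifold $M$, the method rests on the following question. Here $q>1+d/2$ and $R_{\varphi}v:=v\circ\varphi$.

\begin{pb}
For which real numbers $r$ and which linear operators $A$ is
\begin{equation}\label{eq:problem}
  \varphi\mapsto A_{\varphi}:=R_{\varphi}AR_{\varphi}^{-1},\qquad \Dq\to\cL(H^{q},H^{q-r})
\end{equation}
a smooth mapping?
\end{pb}

Differential operators were treated in~\cite{EM70}. Escher and Kolev \cite[Theorem 3.7]{EK14} gave a sufficient condition for Fourier multipliers on the circle, in the range $1\le r\le q$. They asked what happens for $0\le r<1$, and whether some multiplier fails for every $q$. Their theorem was extended to multipliers on $\RR^{d}$ in~\cite{BEK15}, and to pseudodifferential operators on closed manifolds by Bauer, Bruveris, Cismas, Escher and Kolev~\cite{BBCEK20}, still for $1\le r\le q$. For holomorphic functions of the Laplacian more is known. The perturbation theory of Bauer, Bruveris, Harms and Michor \cite{BBHM22,BHM20} gives real analytic dependence, also for orders below $1$ and in Sobolev spaces of negative index. All these results give sufficient conditions.

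We solve the problem completely. Let $\Psi^{r}$ be the class of pseudodifferential operators of order $r$ and type $(1,0)$. Our main result, theorem~\ref{thm:main}, states that for all $\alpha,\beta\in[1-q,q]$ and every continuous linear operator $A$ from smooth functions to distributions,
\begin{equation*}
  \varphi\mapsto A_{\varphi}\in\cL(H^{\alpha},H^{\beta})\ \text{ is smooth on }\Dq
  \quad\Longleftrightarrow\quad A\in\Psi^{\alpha-\beta}.
\end{equation*}
Thus \eqref{eq:problem} is smooth exactly for $A\in\Psi^{r}$ when $0\le r\le2q-1$. Corollary~\ref{cor:problem} settles the remaining values of $r$ and shows that both ends of this range are sharp.

\begin{rem}
Necessity rests on the commutator characterisation of $\Psi^{0}$ due to Beals, Dunau, and Coifman and Meyer \cite{Bea77,Dun77,CM78}. Taylor~\cite{Tay97} used it in a similar way for the conformal group of the sphere. Our proof of sufficiency avoids the multilinear symbols of \cite{EK14,BEK15,BBCEK20}. We show that the validity of the statement for a pair $(\alpha,\beta)$ is an equivalence relation between $\alpha$ and $\beta$. This leaves a single kernel estimate of Calder\'on commutator type, for operators of negative order.
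\end{rem}

It follows that the right-invariant metrics which are smooth on $\Dq$ are exactly those given by an operator in $\Psi^{2q}$ (theorem~\ref{thm:metric}). For an $H^{s}$ metric, the metric and its spray are both smooth on $\Dq$ if and only if $1/2\le s\le q$ (theorem~\ref{thm:spray}). Smoothness of the spray was known for $1/2\le s\le q/2$ and in the strong case $s=q$, see \cite{EK14,BEK15,BBCEK20} and also~\cite{BHM25}. Slightly larger ranges were known for differential operators on the circle~\cite{EK14}.

Local well-posedness in the smooth category is known for $s\ge1/2$ (see~\cite{BHPV26} for a recent account) and in flat space for $s=0$~\cite{CL12}. We obtain it for all $s\ge0$ (theorem~\ref{thm:smooth}). On the circle, the exponential map is then a local diffeomorphism if and only if $s\ge1/2$ (theorem~\ref{thm:exp}). For $d\ge2$ we prove only the ``if'' part of this last statement.

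Finally, it was asked in \cite[Section 5]{EK14} whether, on the circle and for $s>1/2$, the geodesic between two nearby diffeomorphisms is a \emph{global} minimiser. This is classical for strong metrics. Short-time minimality was proved by Brenier~\cite{Bre89} for ideal fluids, and by Gallou\"et and Vialard~\cite{GV18} for the Camassa--Holm metric. We show that the answer is yes, and that the same holds in every dimension for $s\ge1$ (theorem~\ref{thm:minimal}). In all other cases the geodesic distance vanishes \cite{BBHM13,JM19}, so these ranges are optimal.

Section~\ref{sec:framework} fixes the setting. Section~\ref{sec:smoothness} deals with the conjugation, the metric and the spray. Section~\ref{sec:wp} treats the initial value problem, and Section~\ref{sec:exp} the exponential map and minimisation. The three estimates on which these sections rely are proved in the appendices.

\section{Geometric framework}\label{sec:framework}

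Throughout, $M$ is a closed connected Riemannian manifold of dimension $d$, and $q>1+d/2$ is a real number. We fix an isometric embedding $\iota:M\to\RR^{N}$ and view vector fields as $\RR^{N}$-valued functions (an embedding is used to a similar end in~\cite{BBCEK20}). Let $\Pi(x)$ be the orthogonal projection onto $T_{x}M$, and let $X_{i}:=\Pi e_{i}$ for $1\le i\le N$. The derivative of a function $g$ along a vector field $u$ is $\partial_{u}g=\sum u_{i}X_{i}g$, and $[u,w]=\partial_{u}w-\partial_{w}u$. We write $(\cdot,\cdot)$ for the $L^{2}$ pairing and $B^{t}$ for the transpose of $B$. We set
\begin{equation*}
  \Lambda^{2}:=1-\Delta=1+\sum_{i}X_{i}^{t}X_{i},\qquad \norm{g}_{H^{\sigma}}:=\norm{\Lambda^{\sigma}g}_{L^{2}} .
\end{equation*}
The space $\Psi^{r}$ consists of the operators whose local symbols satisfy $\abs{\partial_{x}^{\mu}\partial_{\xi}^{\nu}a}\lesssim\langle\xi\rangle^{r-\abs{\nu}}$. It is a Fr\'echet space and contains $\Lambda^{r}$. We use the same notation for matrices of such operators, and we identify an operator $A$ on vector fields with the matrix $A\Pi$.

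Let $\Diff$ and $\Dq$ be the identity components of the groups of smooth and of $H^{q}$ diffeomorphisms. The following facts are standard \cite{EM70,IKT13,BBCEK20}.
\begin{enumerate}
\item[(F1)] Multiplication $H^{\tau}\times H^{\sigma}\to H^{\sigma}$ is bounded if $\tau>d/2$ and $\abs{\sigma}\le\tau$.
\item[(F2)] $\Dq$ is a topological group and a submanifold of $H^{q}(M,\RR^{N})$, and $\Diff$ is dense in it. Right translations are smooth. So is composition on the left with a smooth map, which may depend smoothly on parameters. In particular $\Pi_{\varphi}:=\Pi\circ\varphi\in H^{q}$ depends smoothly on $\varphi$. The Jacobian $J_{\varphi}$, its reciprocal and $(d\varphi)^{-1}$ depend smoothly on $\varphi$, with values in $H^{q-1}$.
\item[(F3)] The $R_{\varphi}$ form a locally bounded, strongly continuous family of automorphisms of $H^{\sigma}$, for $1-q\le\sigma\le q$.
\end{enumerate}
For $\sigma<0$, (F3) follows from the case $\sigma\ge0$ and (F1), because $R_{\varphi}^{t}w=R_{\varphi}^{-1}(w/J_{\varphi})$. For a smooth vector field $X$, the operator $X_{\varphi}=R_{\varphi}XR_{\varphi}^{-1}$ is the vector field $(d\varphi)^{-1}(X\circ\varphi)$. Hence
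\begin{equation}\label{eq:X}
  \varphi\mapsto X_{\varphi}\in\cL(H^{\sigma+1},H^{\sigma})\quad\text{is smooth for }\abs{\sigma}\le q-1 .
\end{equation}

\begin{lem}\label{lem:beals}
Let $\alpha,\beta\in\RR$. If $A$ and all its iterated commutators with smooth vector fields are bounded from $H^{\alpha}$ to $H^{\beta}$, then $A\in\Psi^{\alpha-\beta}$.
\end{lem}

\begin{proof}
For $\alpha=\beta=0$ this is the theorem of Beals, Dunau, and Coifman and Meyer \cite{Bea77,Dun77,CM78}; see also~\cite{Tur00}. In general, apply it to $\Lambda^{\beta}A\Lambda^{-\alpha}$, using the Leibniz rule and $[X,\Psi^{\sigma}]\subset\Psi^{\sigma}$.
\end{proof}

The next lemma isolates the principle behind \cite[Theorem 3.4]{EK14}.

\begin{lem}\label{lem:taylor}
Let $F(x)$ be a multilinear form on dense subspaces of Banach spaces $E_{1},\dots,E_{p}$, for $x$ in an open subset of a Banach space. Suppose that each function $x\mapsto F(x)(v_{1},\dots,v_{p})$ is smooth, and that its $n$-th derivative is bounded by $C_{n}\prod\norm{v_{i}}$, locally uniformly in $x$. Then $F$ is smooth with values in the bounded forms on $E_{1}\times\dots\times E_{p}$.
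\end{lem}

\begin{proof}
The $n$-th derivatives define bounded forms $F_{n}(x)$. By Taylor's formula, $\norm{F_{n}(x+h)-F_{n}(x)-F_{n+1}(x)h}=O(\norm{h}^{2})$.
\end{proof}

For an operator $B$ on scalar or $\RR^{N}$-valued functions, put
\begin{equation*}
  G^{B}_{\varphi}(v,w):=\big(B(v\circ\varphi^{-1}),\,w\circ\varphi^{-1}\big).
\end{equation*}
The right-invariant metric defined by an operator $A$ on vector fields is the restriction of $G^{A}_{\varphi}$ to the tangent space $\{v:\Pi_{\varphi}v=v\}$.

\begin{defn}
An \emph{inertia operator of order $2s$} is an elliptic, symmetric, positive definite operator $A\in\Psi^{2s}$ on vector fields. Its metric is called an \emph{$H^{s}$ metric}.
\end{defn}

For such an operator, $A^{-1}\in\Psi^{-2s}$ and $(Au,u)\simeq\norm{u}^{2}_{H^{s}}$. We extend $A$ to $\RR^{N}$-valued functions by adding $(1-\Pi)\Lambda^{2s}(1-\Pi)$. The extension, still called $A$, has the same properties and commutes with $\Pi$.

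Geodesics are the critical points of the energy $\mathcal{E}(\varphi)=\frac12\int_{0}^{1}(Au,u)\,dt$, where $u=\varphi_{t}\circ\varphi^{-1}$. They are characterised by the \emph{Euler equation}
\begin{equation}\label{eq:euler}
  m_{t}+L_{u}m=0,\qquad m=Au,
\end{equation}
where $L_{u}m:=\nabla_{u}m+(\nabla u)^{t}m+(\dive u)m$. Equivalently,
\begin{equation}\label{eq:L}
  (L_{u}m,w)=-(m,[u,w])\quad\text{for every vector field }w.
\end{equation}
Written for $v=\varphi_{t}$, the equation takes the form $v_{t}=S_{\varphi}(v)$. This second order vector field is the \emph{spray}. At the identity,
\begin{equation}\label{eq:Sid}
  S_{\id}(u)=\partial_{u}u-A^{-1}L_{u}Au .
\end{equation}

\section{Smoothness of the conjugation, the metric and the spray}\label{sec:smoothness}

Let $A$ be a continuous linear operator from smooth functions to distributions. Then $A_{\varphi}$ is defined for $\varphi\in\Diff$. We write $A\in\mathcal{S}(\alpha,\beta)$ if $\varphi\mapsto A_{\varphi}$ extends to a smooth mapping $\Dq\to\cL(H^{\alpha},H^{\beta})$. For $\alpha,\beta\in[1-q,q]$, the extension is $R_{\varphi}AR_{\varphi}^{-1}$, by (F3).

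\begin{thm}\label{thm:main}
Let $q>1+d/2$ and $\alpha,\beta\in[1-q,q]$. Then $\mathcal{S}(\alpha,\beta)=\Psi^{\alpha-\beta}$.
\end{thm}

One inclusion holds for all exponents.

\begin{lem}\label{lem:necessity}
Let $\alpha,\beta\in\RR$ and $A\in\mathcal{S}(\alpha,\beta)$. For every smooth vector field $X$, we have $[X,A]\in\mathcal{S}(\alpha,\beta)$ and
\begin{equation}\label{eq:firstder}
  \norm{[X,A]}_{\cL(H^{\alpha},H^{\beta})}\le C\norm{X}_{H^{q}} .
\end{equation}
Moreover $A\in\Psi^{\alpha-\beta}$.
\end{lem}

\begin{proof}
Let $\psi_{t}$ be the flow of $X$. The map $(t,\varphi)\mapsto A_{\psi_{t}\circ\varphi}$ is smooth on $\RR\times\Dq$, by (F2). For smooth $\varphi$, its $t$-derivative at $t=0$ is $[X,A]_{\varphi}$. This proves the first claim. It also shows that $[X,A]$ is the derivative of $A_{\varphi}$ at the identity in the direction $X$, which gives~\eqref{eq:firstder}. By induction, all iterated commutators of $A$ lie in $\cL(H^{\alpha},H^{\beta})$, and lemma~\ref{lem:beals} applies.
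\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:main}]
For $\alpha,\beta\in[1-q,q]$, write $\alpha\sim\beta$ if $\Psi^{\alpha-\beta}\subset\mathcal{S}(\alpha,\beta)$. We must show that this always holds. We use repeatedly that $(AB)_{\varphi}=A_{\varphi}B_{\varphi}$.

(a) \emph{The relation is transitive.} Let $\alpha\sim\beta$, $\beta\sim\gamma$ and $A\in\Psi^{\alpha-\gamma}$. The factorisation $A=(A\Lambda^{\beta-\alpha})\Lambda^{\alpha-\beta}$ shows that $A\in\mathcal{S}(\alpha,\gamma)$.

(b) \emph{The relation is symmetric.} Let $\alpha\sim\beta$ and $P:=\Lambda^{\alpha-\beta}$. By (F3), $P_{\varphi}$ is an isomorphism from $H^{\alpha}$ onto $H^{\beta}$ with inverse $(P^{-1})_{\varphi}$. Inversion of operators is smooth, so $P^{-1}\in\mathcal{S}(\beta,\alpha)$. If $A\in\Psi^{\beta-\alpha}$, then $PAP\in\Psi^{\alpha-\beta}$. Hence $A=P^{-1}(PAP)P^{-1}\in\mathcal{S}(\beta,\alpha)$.

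(c) \emph{If $\abs{\sigma}\le q-1$, then $\sigma\sim\beta$ if and only if $\sigma+1\sim\beta$.} Multiply $A\in\Psi^{r}$ on the right by $\Lambda^{-2}\Lambda^{2}$, or on the left by $\Lambda^{2}\Lambda^{-2}$. Since $X_{i}^{t}=-X_{i}-\dive X_{i}$, we obtain
\begin{equation*}
  A=B_{0}+\sum_{i}B_{i}X_{i}=B_{0}'+\sum_{i}X_{i}B_{i}',\qquad B_{i},B_{i}'\in\Psi^{r-1}.
\end{equation*}
By~\eqref{eq:X}, the first decomposition shows that $\sigma\sim\beta$ implies $\sigma+1\sim\beta$. The second shows that $\beta\sim\sigma+1$ implies $\beta\sim\sigma$. Now use (b).

(d) By proposition~\ref{prop:kernel} in Appendix~\ref{app:kernel}, $\alpha\sim\beta$ whenever $-1/2\le\alpha<0<\beta<1$. By (a) and (b), any two points of $[-1/2,0)\cup(0,1)$ are therefore related. In particular, for $A\in\Psi^{-1/2}$, the map $\varphi\mapsto A_{\varphi}$ is smooth with values in
\begin{equation*}
  \cL(H^{-1/4},H^{1/4})\cap\cL(H^{1/4},H^{3/4}).
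\end{equation*}
This space embeds continuously in $\cL(H^{0},H^{1/2})$, by interpolation. So $0\sim1/2$, and any two points of $[0,1)$ are related. Finally, every point of $[1-q,q]$ can be moved into $[0,1)$ by unit steps inside $[1-q,q]$. We conclude by (c).
\end{proof}

We can now answer the Problem for every real $r$.

\begin{cor}\label{cor:problem}
The mapping~\eqref{eq:problem} is smooth if and only if
\begin{enumerate}
\item $A\in\Psi^{r}$, when $0\le r\le2q-1$;
\item $A\in\Psi^{2q-1}$, when $r>2q-1$;
\item $Au$ is the constant function $(u,\rho)$, for a fixed $\rho\in C^{\infty}(M)$, when $r<0$.
\end{enumerate}
\end{cor}

\begin{proof}
Case (1) and sufficiency in (2) follow from theorem~\ref{thm:main}. In case (3), $A_{\varphi}v=(v,J_{\varphi}\,\rho\circ\varphi)$ is smooth in $\varphi$. Conversely, let $A\in\mathcal{S}(q,q-r)$. Then $A\in\Psi^{r}$, so $A^{t}1$ is smooth.

Let $r>2q-1$. For smooth $u$ and $X$ we have
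\begin{equation*}
  (X,\nabla Au)=([X,A]u,1)+(Xu,A^{t}1).
\end{equation*}
By~\eqref{eq:firstder}, this gives $\norm{\nabla Au}_{H^{-q}}\lesssim\norm{u}_{H^{q}}$. Also $\abs{(Au,1)}\lesssim\norm{u}_{H^{q}}$. So $A$ is bounded from $H^{q}$ to $H^{1-q}$. By lemma~\ref{lem:necessity}, the same argument applies to all iterated commutators of $A$. Hence $A\in\Psi^{2q-1}$.

Let $r<0$ and fix a smooth $u$. Since $X(Au)=[X,A]u+A(Xu)$, we have $\norm{X(Au)}_{H^{q-r}}\le C_{u}\norm{X}_{H^{q}}$. Take $X=g\nabla Au$ with $g$ rapidly oscillating. As $q-r>q$, this forces $\nabla Au=0$. Thus $Au=(u,A^{t}1)/\mathrm{vol}(M)$.
\end{proof}

\begin{expl}
On the circle, a Fourier multiplier with symbol $a(k)$ lies in $\Psi^{r}$ if and only if
\begin{equation*}
  \abs{\delta^{n}a(k)}\le C_{n}(1+\abs{k})^{r-n}\quad\text{for all }n\ge0,
\end{equation*}
where $\delta a(k)=a(k+1)-a(k)$; see~\cite{Tur00}. For $q>3/2$ and $0\le r\le2q-1$, this condition is therefore equivalent to the smoothness of~\eqref{eq:problem}. The symbol $(2+(-1)^{k})(1+k^{2})^{r/2}$ violates it. It defines a positive, invertible multiplier of order $r$ for which \eqref{eq:problem} is smooth for no $q$, by lemma~\ref{lem:necessity}. This answers both questions in \cite[Remark 1.1]{EK14}.
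\end{expl}

\begin{cor}\label{cor:forms}
Let $\alpha,\alpha'\in[1-q,q]$ and $B\in\Psi^{\alpha+\alpha'}$. Then $\varphi\mapsto G^{B}_{\varphi}$ is smooth from $\Dq$ to the bounded bilinear forms on $H^{\alpha}\times H^{\alpha'}$.
\end{cor}

\begin{proof}
We have $G^{B}_{\varphi}(v,w)=\big((\Lambda^{-\alpha'}B)_{\varphi}v,\ J_{\varphi}(\Lambda^{\alpha'})_{\varphi}w\big)$. Apply theorem~\ref{thm:main}, with $\beta=0$, to the entries of both factors.
\end{proof}

\begin{thm}\label{thm:metric}
Let $A$ be a continuous linear operator from smooth to distributional vector fields. The right-invariant $2$-tensor which it defines on $\Diff$ extends smoothly to $\Dq$ if and only if $A\in\Psi^{2q}$.
\end{thm}

\begin{proof}
Sufficiency is corollary~\ref{cor:forms} with $\alpha=\alpha'=q$. For the converse, let $\mathcal{B}$ be the set of scalar operators $B$ for which $G^{B}$ extends to a smooth map from $\Dq$ to the bounded forms on $H^{q}\times H^{q}$. Evaluating the tensor on $\Pi_{\varphi}v$ and $\Pi_{\varphi}w$ shows that the entries of the matrix $A\Pi$ lie in $\mathcal{B}$.

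Let $B\in\mathcal{B}$. For smooth $g$ we have $gB\in\mathcal{B}$, because $G^{gB}_{\varphi}(v,w)=G^{B}_{\varphi}(v,(g\circ\varphi)w)$. Differentiating $G^{B}_{\psi_{t}\circ\varphi}$ as in lemma~\ref{lem:necessity} gives
\begin{equation*}
  -BX-X^{t}B=[X,B]+(\dive X)B\in\mathcal{B}.
\end{equation*}
So $[X,B]\in\mathcal{B}$. All iterated commutators of $B$ are thus bounded from $H^{q}$ to $H^{-q}$, and $B\in\Psi^{2q}$ by lemma~\ref{lem:beals}.
\end{proof}

\begin{thm}\label{thm:spray}
Let $A$ be an inertia operator of order $2s$, $s\in\RR$. The metric and the spray both extend smoothly to $\Dq$ if and only if $1/2\le s\le q$.
\end{thm}

\begin{proof}
By theorem~\ref{thm:metric} and ellipticity, the metric extends if and only if $s\le q$.

(a) Suppose that the spray extends. Then the quadratic map~\eqref{eq:Sid} is bounded on $H^{q}$. Fix a smooth $u\ne0$ and let $m=Au$. By polarisation,
\begin{equation*}
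  w\mapsto(\partial_{u}-A^{-1}L_{u}A)w+\partial_{w}u-A^{-1}L_{w}m
\end{equation*}
is bounded on $H^{q}$. The first two terms have order $0$, because $\partial_{u}$ and $L_{u}$ have the same scalar principal symbol. So $w\mapsto L_{w}m$ is bounded from $H^{q}$ to $H^{q-2s}$. This is a first order differential operator with principal symbol $w\mapsto i(\xi\cdot w)m+i(m\cdot w)\xi$, which does not vanish identically. Hence $2s\ge1$.

(b) Suppose that $1\le r:=2s\le2q$, so that $r-q\in[1-q,q]$. Let $G:=G^{A}$, and let $G'_{\varphi}[h]$ be its derivative in the direction $h\in T_{\varphi}\Dq$. Since $A$ commutes with $\Pi$, the Euler--Lagrange equation of $\mathcal{E}$ reads
\begin{equation*}
  G_{\varphi}(\Pi_{\varphi}v_{t},w)=\ell_{\varphi}(v)(w):=\tfrac12G'_{\varphi}[\Pi_{\varphi}w](v,v)-G'_{\varphi}[v](v,\Pi_{\varphi}w),
\end{equation*}
for all smooth $w:M\to\RR^{N}$. Differentiating $v=\Pi_{\varphi}v$ gives the normal part $(1-\Pi_{\varphi})v_{t}=(d\Pi(\varphi)v)v$. Therefore
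\begin{equation*}
  S_{\varphi}(v)=(d\Pi(\varphi)v)v+g_{\varphi}^{-1}\ell_{\varphi}(v),\qquad g_{\varphi}v:=G_{\varphi}(v,\cdot).
\end{equation*}
The first term is smooth from $T\Dq$ to $H^{q}$. By corollary~\ref{cor:forms}, $g_{\varphi}\in\cL(H^{q},H^{q-r})$ is smooth in $\varphi$. It equals $(R_{\varphi}^{-1})^{t}AR_{\varphi}^{-1}$, which is an isomorphism by (F3). So $g_{\varphi}^{-1}$ is smooth too.

It remains to see that $\ell$ is smooth with values in $H^{q-r}=(H^{r-q})^{*}$. For its second term, use corollary~\ref{cor:forms} and the fact that $\Pi_{\varphi}$ is a multiplier of $H^{r-q}$. For its first term, this is proposition~\ref{prop:trilinear} in Appendix~\ref{app:trilinear}. The resulting vector field is tangent to $T\Dq$, by density of the smooth elements.
\end{proof}

\section{Well-posedness}\label{sec:wp}

We use the following form of the ``no loss, no gain'' principle of Ebin and Marsden \cite[Theorem 12.1]{EM70}; see also~\cite{Bru17}.

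\begin{lem}\label{lem:noloss}
Let $F$ be a smooth map between right-invariant open subsets of products of $\RR$, $\Dq$ and $T\Dq$, and suppose that $F$ commutes with right translations. Then $F$ preserves smooth elements, and its restriction to them is smooth for the Fr\'echet topology.
\end{lem}

\begin{proof}
For $\tau\in\RR^{N}$, let $\psi_{\tau}$ be the time one map of $\sum\tau_{i}X_{i}$. Let $c(t)$ be a curve in the domain of $F$ which is smooth in $(t,x)$. Then $F(c(t))\circ\psi_{\tau}=F(c(t)\circ\psi_{\tau})$ is smooth in $(t,\tau)$, with values in $H^{q}\subset C^{0}$. For each $x$, the map $\tau\mapsto\psi_{\tau}(x)$ is a submersion at $0$. So $F(c(t))(x)$ is smooth in $(t,x)$. Thus $F$ preserves smooth curves, which on Fr\'echet manifolds is equivalent to smoothness~\cite{KM97}.
\end{proof}

\begin{thm}\label{thm:flow}
Let $q>1+d/2$ and $1/2\le s\le q$. The geodesics of an $H^{s}$ metric form a smooth local flow on $T\Dq$. The Eulerian velocity is a continuous curve in $H^{q}$, and it depends continuously on the initial data. A geodesic with smooth initial data is smooth on its whole interval of existence in $T\Dq$.
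\end{thm}

\begin{proof}
The flow is given by theorem~\ref{thm:spray} and the Picard--Lindel\"of theorem. The claim on $u=v\circ\varphi^{-1}$ follows from (F3). The last claim is lemma~\ref{lem:noloss}, applied to the flow.
\end{proof}

For $s<1/2$ the spray is not smooth on any $\Dq$, and we use the classical energy method instead.

\begin{thm}\label{thm:smooth}
Let $A$ be an inertia operator of order $2s\ge0$. For every smooth vector field $u_{0}$, equation~\eqref{eq:euler} has a unique non-extendable smooth solution with $u(0)=u_{0}$. It is defined on an open interval and depends continuously on $u_{0}$.
\end{thm}

\begin{proof}
For $s\ge1/2$, use theorem~\ref{thm:flow} and lemma~\ref{lem:noloss}. Let $0\le s<1/2$. For $\eps>0$, consider the semilinear parabolic system
\begin{equation}\label{eq:viscous}
  m_{t}+L_{u}m=\eps\sum_{i}L_{X_{i}}^{2}m,\qquad m=Au,\qquad u(0)=u_{0}.
\end{equation}
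Its nonlinearity is a bounded quadratic map from $H^{\sigma}$ to $H^{\sigma-1}$ for large $\sigma$. So it has a smooth solution, which persists as long as its Sobolev norms stay bounded \cite[Chapter 15]{Tay11}. Proposition~\ref{prop:energy} in Appendix~\ref{app:energy} provides norms $\cN_{k}\simeq\norm{u}_{H^{k+s}}$ such that
\begin{equation*}
  \frac{d}{dt}\cN_{k}^{2}\le C_{k}(\cN_{k-1}+\eps)\,\cN_{k}^{2},\qquad k\ge k_{0}:=2d+4 .
\end{equation*}
For small $\eps$, the case $k=k_{0}$ bounds $\cN_{k_{0}}$ on an interval $[0,T]$ with $T=c/\cN_{k_{0}}(0)$. Gronwall's lemma then bounds each $\cN_{k}$ on the same interval, by induction on $k$. By Ascoli's theorem, a subsequence converges as $\eps\to0$ to a smooth solution of~\eqref{eq:euler}. Negative times follow from the symmetry $u(t)\mapsto-u(-t)$.

The difference $w=u-\tilde u$ of two solutions satisfies $Aw_{t}+L_{u}Aw+L_{w}A\tilde u=0$. Pair this with $w$ and use~\eqref{eq:cancel} from Appendix~\ref{app:energy}. We get
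\begin{equation}\label{eq:difference}
  \frac{d}{dt}(Aw,w)\le C\norm{u}_{H^{d+2}}(Aw,w).
\end{equation}
This gives uniqueness. Continuous dependence follows by interpolating between~\eqref{eq:difference} and the bounds on the $\cN_{k}$.
\end{proof}

\section{The exponential map and minimising geodesics}\label{sec:exp}

Let $\exp(u_{0}):=\varphi(1)$, where $\varphi$ is the geodesic issuing from the identity with velocity $u_{0}$. By the previous section, $\exp$ is defined on a neighbourhood of $0$ for every $s\ge0$. On the circle, part (1) below is \cite[Theorem 5.1]{EK14}; see also~\cite{BHM20}. Part (2) extends the argument given for $s=0$ by Constantin and Kolev~\cite{CK02}.

\begin{thm}\label{thm:exp}
Let $A$ be an inertia operator of order $2s\ge0$.
\begin{enumerate}
\item If $s\ge1/2$, then $\exp$ is a smooth diffeomorphism from a neighbourhood of $0$ onto a neighbourhood of $\id$ in $\Diff$.
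\item If $s<1/2$, $M=\RR/2\pi\ZZ$ and $A$ is a Fourier multiplier, then $\exp$ is not a $C^{1}$ diffeomorphism on any neighbourhood of $0$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Take $q\ge s$. By the inverse function theorem, $\exp$ is a diffeomorphism from an $H^{q}$ neighbourhood $V_{q}$ of $0$ onto a neighbourhood $U_{q}$ of $\id$ in $\Dq$. By right-invariance, $(\varphi,v)\mapsto(\varphi,\exp_{\varphi}v)$ is a diffeomorphism from $\{v\circ\varphi^{-1}\in V_{q}\}$ onto $\{(\varphi,\psi):\psi\circ\varphi^{-1}\in U_{q}\}$. Apply lemma~\ref{lem:noloss} to this map and to its inverse.

(2) Let $a(k)$ be the symbol of $A$, and take $u_{0}=c+\eps\cos kx$ with $c$ a small constant. The function $y:=u-c$ solves
\begin{equation*}
  Ay_{t}+cAy_{x}+2a(0)c\,y_{x}=-L_{y}Ay .
\end{equation*}
On $[0,1]$, $y$ is $O(\eps)$ in $H^{s}$ by~\eqref{eq:difference}, and it is bounded in every $H^{n}$. By interpolation it is $O(\eps^{3/4})$ in every $H^{n}$, so the right-hand side is $O(\eps^{3/2})$. The linear evolution on the left is unitary on each $H^{n}$. Hence, with $\omega:=2a(0)ck/a(k)$,
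\begin{align*}
  y(t,x)&=\eps\cos\big(k(x-ct)-\omega t\big)+O(\eps^{3/2}),\\
  \exp(u_{0})(x)&=x+c+\eps\int_{0}^{1}\cos(kx-\omega t)\,dt+O(\eps^{3/2}).
\end{align*}
For $c=c_{k}:=\pi a(k)/(a(0)k)$ we have $\omega=2\pi$, and the integral vanishes. If $\exp$ is differentiable at $c_{k}$, its differential therefore annihilates $\cos kx$. But $c_{k}=O(k^{2s-1})$ tends to $0$.
\end{proof}

We turn to minimisation. All paths are piecewise $C^{1}$ maps from $[0,1]$ to $\Diff$. The key is an isoperimetric inequality, valid for loops of any size. The estimate in step (a) of its proof is a variant of one used by Michor and Mumford~\cite{MM05} to show that the geodesic distance is positive.

\begin{lem}\label{lem:iso}
Let $\sigma=1$, or let $d=1$ and $1/2<\sigma<1$. Let $\eta$ be a path with $\eta(0)=\eta(1)=\id$, and let $w=\eta_{t}\circ\eta^{-1}$. Then, for every smooth vector field $m$,
\begin{equation*}
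  \abs{\int_{0}^{1}(m,w)\,dt}\le C\norm{m}_{C^{2}}\Big(\int_{0}^{1}\norm{w}_{H^{\sigma}}\,dt\Big)^{2},
\end{equation*}
where $C$ depends only on $M$ and $\sigma$.
\end{lem}

\begin{proof}
The function $f:=\iota\circ\eta^{-1}-\iota$ vanishes at $t=0$ and $t=1$, and it satisfies $f_{t}+\partial_{w}f+w=0$. Therefore
\begin{equation*}
  \int_{0}^{1}(m,w)\,dt=-\int_{0}^{1}(m,\partial_{w}f)\,dt=\int_{0}^{1}\big(\partial_{w}m+(\dive w)m,\ f\big)\,dt .
\end{equation*}
We have $\norm{\partial_{w}m+(\dive w)m}_{H^{\sigma-1}}\lesssim\norm{m}_{C^{2}}\norm{w}_{H^{\sigma}}$. So it is enough to prove
\begin{equation}\label{eq:displacement}
  \sup_{t}\norm{f(t)}_{H^{1-\sigma}}\lesssim\int_{0}^{1}\norm{w}_{H^{\sigma}}\,dt .
\end{equation}

(a) Let $\sigma=1$. Since $\abs{f}$ is bounded by the diameter of $\iota(M)$,
\begin{equation*}
  \frac{d}{dt}\norm{f}_{L^{2}}^{2}=\int_{M}\abs{f}^{2}\dive w-2(f,w)\lesssim\norm{f}_{L^{2}}\norm{w}_{H^{1}} .
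\end{equation*}
This gives~\eqref{eq:displacement}.

(b) Let $M$ be a circle and $1/2<\sigma<1$. Consider the quadratic variation norm
\begin{equation*}
  \norm{g}_{V}:=\norm{g}_{L^{\infty}}+\sup\Big(\sum_{j}\abs{g(x_{j+1})-g(x_{j})}^{2}\Big)^{1/2},
\end{equation*}
where the supremum is over all subdivisions of the circle. This norm is invariant under diffeomorphisms. We claim that
\begin{equation*}
  \norm{g}_{H^{1-\sigma}}\lesssim\norm{g}_{V}\lesssim\norm{g}_{H^{\sigma}} .
\end{equation*}
Indeed, on an arc $I$ with end points $x_{j},x_{j+1}$, the rescaled Sobolev embedding gives
\begin{equation*}
  \abs{g(x_{j+1})-g(x_{j})}^{2}\lesssim\abs{I}^{2\sigma-1}\iint_{I\times I}\frac{\abs{g(x)-g(y)}^{2}}{\abs{x-y}^{1+2\sigma}}\,dx\,dy .
\end{equation*}
Summing over the arcs proves the second inequality. Next, for small $h>0$,
\begin{equation*}
  \norm{g(\cdot+h)-g}^{2}_{L^{2}}\le\int_{0}^{h}\sum_{0\le jh<\abs{M}}\abs{g(x+jh+h)-g(x+jh)}^{2}dx\lesssim h\norm{g}_{V}^{2}.
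\end{equation*}
Integrating against $h^{-1-2(1-\sigma)}dh$ proves the first inequality, because $1-\sigma<1/2$.

Now $f(t)\circ\eta(t)=-\int_{0}^{t}w\circ\eta\,d\tau$. By invariance, $\norm{f(t)}_{V}\le\int_{0}^{1}\norm{w}_{V}\,d\tau$, and \eqref{eq:displacement} follows.
\end{proof}

\begin{thm}\label{thm:minimal}
Consider an $H^{s}$ metric on $\Diff$, with $s\ge0$. Suppose that
\begin{equation}\label{eq:range}
  s>1/2\ \text{ if }d=1,\qquad s\ge1\ \text{ if }d\ge2 .
\end{equation}
Then there is a neighbourhood $U$ of $\id$ with the following property. If $\varphi_{1}\circ\varphi_{0}^{-1}\in U$, then $\varphi_{0}$ and $\varphi_{1}$ are joined by a geodesic which is the unique minimiser of the energy among \emph{all} paths from $\varphi_{0}$ to $\varphi_{1}$. This geodesic also minimises the length. If \eqref{eq:range} fails, no non-constant geodesic minimises the length or the energy.
\end{thm}

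\begin{proof}
If \eqref{eq:range} fails, any two points of $\Diff$ are joined by arbitrarily short paths. This is proved in~\cite{BBHM13} for $d=1$ and in~\cite{JM19} for $d\ge2$. The last claim follows.

Assume~\eqref{eq:range}, and let $\sigma:=\min(s,1)$ and $q:=2s+d+3$. By right-invariance we may take $\varphi_{0}=\id$. By theorem~\ref{thm:exp}, it suffices to treat the geodesics $\varphi$ whose smooth initial velocity $u_{0}$ is small in $H^{q}$. Then $m_{0}=Au_{0}$ is small in $C^{2}$, and $\varphi(t)$ stays close to $\id$ in $\Dq$ for $t\in[0,1]$. Let $\Ad_{\varphi}w:=(d\varphi\,w)\circ\varphi^{-1}$. By (F1)--(F3), there is $c>0$, independent of $u_{0}$, such that
\begin{equation*}
  (A\Ad_{\varphi(t)}w,\Ad_{\varphi(t)}w)\ge2c\norm{w}^{2}_{H^{\sigma}} .
\end{equation*}
For a fixed field $w$ we have $\partial_{t}\Ad_{\varphi}w=-[u,\Ad_{\varphi}w]$. So \eqref{eq:euler} and~\eqref{eq:L} give the conservation law $(Au(t),\Ad_{\varphi(t)}w)=(m_{0},w)$.

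Let $\psi$ be any path with the same end points as $\varphi$. Then $\eta:=\varphi^{-1}\circ\psi$ is a loop. With $w=\eta_{t}\circ\eta^{-1}$, we have $\psi_{t}\circ\psi^{-1}=u+\Ad_{\varphi}w$. By lemma~\ref{lem:iso} and the Cauchy--Schwarz inequality,
\begin{align*}
  \mathcal{E}(\psi)-\mathcal{E}(\varphi)&=\int_{0}^{1}(m_{0},w)\,dt+\frac12\int_{0}^{1}(A\Ad_{\varphi}w,\Ad_{\varphi}w)\,dt\\
  &\ge\big(c-C\norm{m_{0}}_{C^{2}}\big)\int_{0}^{1}\norm{w}^{2}_{H^{\sigma}}\,dt .
\end{align*}
For small $u_{0}$ this is positive unless $w=0$, that is, unless $\psi=\varphi$. Finally, the squared length of a path is the infimum of $2\mathcal{E}$ over its reparametrisations. So $\varphi$ minimises the length as well.
\end{proof}

\appendix

\section{Operators of negative order}\label{app:kernel}

\begin{prop}\label{prop:kernel}
Let $-1/2\le\alpha<0<\beta<1$ and $r=\alpha-\beta$. Then $\Psi^{r}\subset\mathcal{S}(\alpha,\beta)$.
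\end{prop}

\begin{proof}
(a) \emph{Localisation.} Let $A\in\Psi^{r}$. Since $A_{\psi\circ\varphi}=R_{\varphi}A_{\psi}R_{\varphi}^{-1}$, it suffices by (F2) and (F3) to prove smoothness near the identity. Choose a partition of unity $(\chi_{i})$ so fine that any two of the supports lie in a common chart, possibly disconnected. Replacing $A$ by $\chi_{i}A\chi_{j}$, we may assume that $A=a(x,D)$ in a chart $V\subset\RR^{d}$, and that its kernel $K$ has compact support in $V\times V$. As $r<0$, $K$ is integrable.

Take $\chi,\tilde\chi\in C_{c}^{\infty}(V)$ with $\chi(x)\chi(y)=1$ near the support of $K$, and $\tilde\chi=1$ near the support of $\chi$. For $\varphi$ close to $\id$, put $f:=\tilde\chi\cdot(\varphi-\id)$. A change of variables gives
\begin{equation*}
  A_{\varphi}v=\chi\,K_{f}\big(\chi\det(1+df)\,v\big),
\end{equation*}
where $K_{f}$ is the operator on $\RR^{d}$ with kernel $K(x+f(x),y+f(y))$. The map $\varphi\mapsto f\in H^{q}\subset C^{1}_{b}$ is smooth. Since $\abs{\alpha}\le1/2<q-1$, multiplication by $\chi\det(1+df)$ is bounded on $H^{\alpha}$ and smooth in $\varphi$. It remains to show that $f\mapsto K_{f}\in\cL(H^{\alpha},H^{\beta})$ is smooth on $\{f\in C^{1}_{b}:\norm{df}_{L^{\infty}}<1/2\}$.

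(b) \emph{Dyadic pieces.} Let $1=\sum_{j\ge0}\theta_{j}(\xi)$ be a Littlewood--Paley partition of unity. The kernel of $(a\theta_{j})(x,D)$ has the form $2^{j(d+r)}k_{j}(x,2^{j}(x-y))$. All derivatives of $k_{j}(x,z)$ decrease rapidly in $z$, uniformly in $j$ and $x$. Since $r<0$, these kernels sum to $K$ in $L^{1}_{\mathrm{loc}}$. Let $K_{f}=\sum_{j}K_{j,f}$ be the corresponding decomposition.

Fix $n\ge0$ and $h_{1},\dots,h_{n}$ in the unit ball of $C^{1}_{b}$. For a map $h$, put
\begin{equation*}
  \zeta[h](x,y):=\big(h(x),\,2^{j}(h(x)-h(y))\big).
\end{equation*}
The $n$-th derivative of the kernel of $K_{j,f}$ with respect to $f$, in the directions $h_{i}$, is
\begin{equation*}
  Q_{j}(x,y)=2^{j(d+r)}\,(\partial^{n}k_{j})(\zeta[\id+f])\big(\zeta[h_{1}],\dots,\zeta[h_{n}]\big).
\end{equation*}
The second component of $\zeta[\id+f]$ has length at least $2^{j-1}\abs{x-y}$, and $\abs{\zeta[h_{i}]}\lesssim1+2^{j}\abs{x-y}$. For each of these vectors, the first derivatives in $x$ and in $y$ are $O(2^{j})$, and the mixed derivatives $\partial_{x}\partial_{y}$ vanish. Hence, for $\mu,\nu\in\{0,1\}$,
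\begin{equation*}
  \abs{\nabla_{x}^{\mu}\nabla_{y}^{\nu}Q_{j}(x,y)}\le C_{n}2^{j(d+r+\mu+\nu)}\big(1+2^{j}\abs{x-y}\big)^{-d-1}.
\end{equation*}
By Schur's test and integration by parts, the operator with kernel $Q_{j}$ satisfies
\begin{equation}\label{eq:Qj}
  \norm{Q_{j}}_{\cL(H^{-\nu},H^{\mu})}\le C_{n}2^{j(r+\mu+\nu)},\qquad\mu,\nu\in\{0,1\}.
\end{equation}

(c) \emph{Summation.} Let $v,w\in C_{c}^{\infty}(\RR^{d})$. Each function $f\mapsto(K_{j,f}v,w)$ is smooth. By~\eqref{eq:Qj} with $\mu=\nu=0$, their series converges uniformly together with all its derivatives. So $f\mapsto(K_{f}v,w)$ is smooth, and its $n$-th derivative is $\sum_{j}(Q_{j}v,w)$. Put
\begin{equation*}
  c_{k}:=2^{k\alpha}\norm{\theta_{k}(D)v}_{L^{2}},\qquad c_{l}':=2^{-l\beta}\norm{\theta_{l}(D)w}_{L^{2}},
\end{equation*}
and $\gamma:=\min(-\alpha,1+\alpha,\beta,1-\beta)>0$. Use~\eqref{eq:Qj} with $\nu=1$ when $k>j$, and with $\mu=1$ when $l>j$. This gives
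\begin{align*}
  \abs{(Q_{j}v,w)}&\le C_{n}\sum_{k,l}2^{(j-k)\alpha}\min(1,2^{j-k})\,c_{k}\;2^{(l-j)\beta}\min(1,2^{j-l})\,c'_{l}\\
  &\le C_{n}\Big(\sum_{k}2^{-\gamma\abs{j-k}}c_{k}\Big)\Big(\sum_{l}2^{-\gamma\abs{j-l}}c'_{l}\Big).
\end{align*}
By the Cauchy--Schwarz and Young inequalities,
\begin{equation*}
  \sum_{j}\abs{(Q_{j}v,w)}\le C_{n}\norm{c}_{\ell^{2}}\norm{c'}_{\ell^{2}}\le C_{n}\norm{v}_{H^{\alpha}}\norm{w}_{H^{-\beta}},
\end{equation*}
uniformly in $f$. Lemma~\ref{lem:taylor} completes the proof.
\end{proof}

\section{The derivative of the metric in rough directions}\label{app:trilinear}

For a matrix $B\in\Psi^{2q}$, define
\begin{equation*}
  T^{B}_{\varphi}(v,v',w):=(G^{B})'_{\varphi}[\Pi_{\varphi}w](v,v').
\end{equation*}
By corollary~\ref{cor:forms}, this is a bounded trilinear form on $(H^{q})^{3}$ which depends smoothly on $\varphi$. In this appendix, all forms are extended complex-linearly.

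\begin{prop}\label{prop:trilinear}
Let $1\le r\le2q$ and $B\in\Psi^{r}$. Then $\varphi\mapsto T^{B}_{\varphi}$ is smooth from $\Dq$ to the bounded trilinear forms on $H^{q}\times H^{q}\times H^{r-q}$.
\end{prop}

\begin{proof}
(a) \emph{The end points.} The case $r=2q$ was just noted. Let $r=1$. For smooth data, the derivative of $v\circ\varphi^{-1}$ in the direction $\Pi_{\varphi}w$ is $-Z_{\varphi}(w,v)\circ\varphi^{-1}$, where $Z_{\varphi}(w,v):=\sum_{i}w_{i}\,(X_{i})_{\varphi}v$. Thus
\begin{equation*}
  T^{B}_{\varphi}(v,v',w)=-G^{B}_{\varphi}(Z_{\varphi}(w,v),v')-G^{B}_{\varphi}(v,Z_{\varphi}(w,v')).
\end{equation*}
By~\eqref{eq:X} and (F1), $Z_{\varphi}:H^{1-q}\times H^{q}\to H^{1-q}$ is smooth in $\varphi$. Corollary~\ref{cor:forms}, with exponents $1-q$ and $q$, gives the claim.

(b) \emph{Uniformity in $B$.} Fix a chart of $\Dq$, a compact subset $\mathcal{K}$ of it, and $n\ge0$. Let $\rho\in\{1,2q\}$. For each $\varphi$, the linear map $B\mapsto\partial_{\varphi}^{n}T^{B}_{\varphi}$ is continuous on $\Psi^{\rho}$, for the norm of forms on $H^{q}\times H^{q}\times H^{\rho-q}$. Indeed, continuity in $B$ is clear for $G^{B}_{\varphi}$ and for the formula in (a). It passes to derivatives by the Banach--Steinhaus theorem, since they are pointwise limits of difference quotients. By (a), these linear maps are pointwise bounded as $\varphi$ ranges over $\mathcal{K}$. Applying Banach--Steinhaus again, we find a continuous seminorm $p_{\rho}$ on $\Psi^{\rho}$ such that
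\begin{equation}\label{eq:endpoints}
  \abs{\partial^{n}_{\varphi}T^{B}_{\varphi}[h_{1},\dots,h_{n}](v,v',w)}\le p_{\rho}(B)\norm{w}_{H^{\rho-q}},
\end{equation}
for $\varphi\in\mathcal{K}$ and for $v,v',h_{i}$ in the unit ball of $H^{q}$.

(c) \emph{Interpolation.} Let $1<r<2q$ and $B\in\Psi^{r}$. As in Appendix~\ref{app:kernel}, $B$ is a finite sum of terms $\chi\,b(x,D)\chi$ in charts. Define $B_{z}$ by replacing each symbol $b$ by $b\langle\xi\rangle^{z-r}$. Then $B_{r}=B$, and $z\mapsto B_{z}\in\Psi^{2q}$ is holomorphic for $\re z<2q$. Moreover $p_{\rho}(B_{z})$ grows at most polynomially in $\abs{z}$ for $\re z\le\rho$.

Let $w$ be a finite sum of eigenfunctions of $\Lambda$, and let $\eps>0$ be small. The function
\begin{equation*}
  F(z):=e^{(z-r)^{2}}\,\partial^{n}_{\varphi}T^{B_{z}}_{\varphi}[h_{1},\dots,h_{n}](v,v',\Lambda^{r-z}w)
\end{equation*}
is holomorphic and bounded on the strip $1\le\re z\le2q-\eps$. By~\eqref{eq:endpoints}, it is at most $C\norm{w}_{H^{r-q}}$ on the line $\re z=1$, and at most $C\norm{w}_{H^{r-q+\eps}}$ on the line $\re z=2q-\eps$. The constant $C$ does not depend on $\eps$ or on $\varphi\in\mathcal{K}$. Apply the maximum principle and let $\eps\to0$. We obtain $\abs{F(r)}\le C\norm{w}_{H^{r-q}}$.

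On a metric space, a function which is bounded on all compact sets is locally bounded. So lemma~\ref{lem:taylor} applies.
\end{proof}

\section{Energy estimates for orders below one}\label{app:energy}

Let $A$ be an inertia operator of order $2s$, with $0\le s<1/2$. For smooth vector fields we have
\begin{equation}\label{eq:cancel}
  (L_{w}m,w)=0,\qquad\abs{(L_{u}Aw,w)}\lesssim\norm{u}_{H^{d+2}}\norm{w}^{2}_{H^{s}} .
\end{equation}
The identity follows from~\eqref{eq:L}. For the inequality, write
\begin{equation*}
  (L_{u}Aw,w)=-(Aw,\partial_{u}w)+(Aw,\partial_{w}u)=\tfrac12(G^{A})'_{\id}[u](w,w)+(Aw,\partial_{w}u).
\end{equation*}
Then apply corollary~\ref{cor:forms}, with $q=d+2$ and $\alpha=\alpha'=s$, and (F1).

For a word $I=(i_{1},\dots,i_{p})$, put $L_{I}:=L_{X_{i_{1}}}\cdots L_{X_{i_{p}}}$, $m_{I}:=L_{I}m$ and $u_{I}:=[X_{i_{1}},[\dots,[X_{i_{p}},u]]]$. For $m=Au$, define
\begin{equation*}
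  \cN_{k}^{2}:=\sum_{\abs{I}\le k}(A^{-1}m_{I},m_{I})\simeq\norm{m}^{2}_{H^{k-s}}\simeq\norm{u}^{2}_{H^{k+s}} .
\end{equation*}

\begin{prop}\label{prop:energy}
Let $\eps\ge0$ and $k\ge2d+4$. Every smooth solution of~\eqref{eq:viscous} satisfies $\frac{d}{dt}\cN_{k}^{2}\le C_{k}(\cN_{k-1}+\eps)\cN_{k}^{2}$.
\end{prop}

\begin{proof}
(a) \emph{The nonlinear term.} Fix $I$ and let $w:=A^{-1}m_{I}$. We must show that $\abs{(L_{I}L_{u}m,w)}\lesssim\cN_{k-1}\cN_{k}^{2}$. For the empty word this pairing vanishes, so let $1\le\abs{I}\le k$. The operators $A^{-1}L_{X}A$ and $[X,\cdot]$ differ by an operator of order $0$. Hence $u_{I}=w+Ru$ with $R\in\Psi^{k-1}$. From $[L_{X},L_{u}]=L_{[X,u]}$ we get
\begin{equation*}
  L_{I}L_{u}m=L_{u}Aw+L_{w}m+L_{Ru}m+\sum L_{u_{I'}}m_{I''},
\end{equation*}
where the sum runs over pairs of non-empty complementary subwords of $I$. The first two terms, paired with $w$, are controlled by~\eqref{eq:cancel}.

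The other terms are sums of products $(Pu)(P'm)$, where $P$ and $P'$ have orders $a,b\le k$ with $a+b\le k+1$. One of these orders is at most $(k+1)/2$. Since $k\ge2d+4$, the corresponding factor is $O(\cN_{k-1})$ in $H^{d}$, and so it is a multiplier of $H^{-s}$. Since $s\ge0$, the other factor is $O(\cN_{k})$ in $H^{-s}$. As $\norm{w}_{H^{s}}\lesssim\cN_{k}$, the claim follows.

(b) \emph{The viscous term.} The commutator $[L_{I},L_{X_{i}}^{2}]$ has order at most $k+1$, and $A^{-1}L_{X_{i}}+L_{X_{i}}^{t}A^{-1}\in\Psi^{-2s}$. Therefore
\begin{equation*}
  \sum_{\abs{I}\le k}\sum_{i}(A^{-1}L_{I}L_{X_{i}}^{2}m,m_{I})=-(\cN_{k+1}^{2}-\cN_{0}^{2})+O(\cN_{k+1}\cN_{k})\le C\cN_{k}^{2}.\qedhere
\end{equation*}
\end{proof}

\end{document}
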